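\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\modfp}{\mathrm{mod}\mbox{-}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The stable radical of self-injective algebras]{On the stable radical of self-injective algebras and of blocks of finite groups}
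\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the infinite radical of the module category of a representation-infinite self-injective algebra is idempotent whenever every component of the stable Auslander--Reiten quiver is a tube or has the form $\Z A_\infty$, $\Z A_\infty^\infty$ or $\Z D_\infty$. For these algebras every morphism has finite rank or lies in the stable radical, and the stable rank is exactly $\omega$. The hypothesis holds for every algebra of finite complexity without Euclidean components. In particular, a block of a finite group has stable rank $\omega$ if and only if its defect groups are neither cyclic nor Klein four groups. The proof uses no description of the modules, and it applies to tame and wild algebras alike.
\end{abstract}

\maketitle

\section{Introduction}

The Auslander--Reiten (AR) quiver of a finite dimensional algebra $\Lambda$ sees nothing of the ideal $\rad_\Lambda^\omega=\bigcap_n\rad_\Lambda^n$ of $\modfp\Lambda$. The transfinite powers of the radical, studied by Prest \cite{P}, Schr\"oer \cite{Sch} and Krause \cite{Kr}, measure the complexity of this ideal. They stabilize at an ordinal $\st(\Lambda)$, the stable rank, and their final value is the stable radical. Schr\"oer proved that a special biserial algebra is domestic exactly when its stable radical vanishes, and that then $\st(\Lambda)<\omega^2$.

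Gupta, Kuber and Sardar \cite{GKS} took up the non-domestic case. For their meta-torsion-free string algebras they showed that a graph map between string modules has finite rank or lies in the stable radical, and that $\omega\leq\st(\Lambda)\leq\omega+2$. They conjectured that $\omega\leq\st(\Lambda)<\omega^2$ for every special biserial algebra with a band. Srivastava, Sinha and Kuber \cite{SSK} proved this, and conjectured in turn that the stable rank detects the representation type of an arbitrary algebra. A geometric approach for string algebras is proposed in \cite{Sa}. All these computations start from a list of the indecomposable modules and of the maps between them. In other settings the closest results that we know are the determination by Kerner and Skowro\'nski \cite{KS} of the standard self-injective algebras with $\rad_\Lambda^\omega$ nilpotent, and Kerner's factorization lemma for wild hereditary algebras \cite{Ke}. To our knowledge the stable rank had not been computed for any wild group algebra.

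In this paper we establish the dichotomy of \cite{GKS}, for all morphisms, in a setting where no such list is available.

\begin{theorem*}[Theorem \ref{main}]
Let $\Lambda$ be a connected representation-infinite self-injective algebra over an algebraically closed field. Suppose that every component of its stable AR quiver is a tube, $\Z A_\infty$, $\Z A_\infty^\infty$ or $\Z D_\infty$. Then $\rad_\Lambda^\omega=(\rad_\Lambda^\omega)^2$. Thus $\rad_\Lambda^\omega$ is the stable radical and $\st(\Lambda)=\omega$.
\end{theorem*}

For algebras of finite complexity, such as the group algebras of finite group schemes, the hypothesis just says that there is no Euclidean component (Corollary \ref{complexity}). For blocks of finite groups we obtain a trichotomy (Corollary \ref{blocks}). The stable rank is finite for cyclic defect groups, lies strictly between $\omega$ and $\omega^2$ for Klein four defect groups, and equals $\omega$ in all other cases. So the bounds conjectured in \cite{GKS} hold for every representation-infinite block, while the stable rank does not separate tame blocks from wild ones. The restriction on Euclidean components cannot be dropped, as the Klein four group shows. We do not settle the case of an arbitrary self-injective algebra.

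The proof replaces the hammocks of strings by a uniserial functor. A map of rank exactly $\omega$ produces such a functor, whose composition factors form a chain
\[
M_0\to M_1\to M_2\to\cdots\quad\cdots\to Y_2\to Y_1\to Y_0
\]
with nothing in the middle. We show that the cones of suitable maps $M_a\to Y_b$ fill a grid of AR triangles. The dimension of a cone is $\dim Y_b-\dim M_a$ when the map is injective, and this formula cannot hold when $M_a$ is the larger module. So the grid must meet the projective modules again and again, which is possible only if it winds around a Euclidean component.

The paper is organised as follows. In \S\ref{background} we collect what we need about ranks, the stable category and functors. The uniserial functor is constructed in \S\ref{gaps} and \S\ref{uniserial}, and the action of the AR translation on it is described in \S\ref{translation}. We find the first triangles of the grid in \S\ref{corners} and propagate them in \S\ref{propagation}. The theorem is proved in \S\ref{proofmain} and applied in \S\ref{applications}. We end with a conjecture in \S\ref{future}.

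\section{Background}\label{background}

Fix an algebraically closed field $k$. Modules are finite dimensional, and $D$ is the $k$-dual. We refer to \cite{ARS,Ha} for the standard facts used below.

\subsection{Ranks of morphisms}
Write $\I:=\rad_\Lambda^\omega$. The higher powers of the radical are defined by taking intersections at limit ordinals and by $\rad_\Lambda^{\lambda+n}:=(\rad_\Lambda^\lambda)^{n+1}$ for a limit ordinal $\lambda$. The \emph{stable rank} $\st(\Lambda)$ is the least $\nu$ with $\rad_\Lambda^\nu=\rad_\Lambda^{\nu+1}$, and this power is the \emph{stable radical}. A map in $\rad_\Lambda^\nu\setminus\rad_\Lambda^{\nu+1}$ has \emph{rank} $\nu$.

If $\rad_\Lambda^n=\rad_\Lambda^{n+1}$ for a finite $n$, then $\Hom_\Lambda(\Lambda,-)$ has finite length by Nakayama's lemma, and $\Lambda$ is representation-finite. So for a representation-infinite algebra $\st(\Lambda)\geq\omega$, with equality if and only if $\I=\I^2$.

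\subsection{The stable category}\label{stable}
From now on $\Lambda$ is connected, self-injective and representation-infinite. Let $\T$ be its stable category, with suspension $\Sigma$ and AR translation $\tau$. For $X\in\T$ let $|X|$ be the dimension of the module without projective summands that represents $X$. We suppress signs in triangles, and use the following facts.

\begin{enumerate}
\item[(S1)] For a triangle $X\to Y\to Z\to\Sigma X$ we have $|Y|\leq|X|+|Z|$. For an AR triangle equality holds unless $Z\cong P/\soc P$ with $P$ projective.
\item[(S2)] (Serre duality.) There are linear forms $\tr:\T(X,\Sigma\tau X)\to k$ such that $\tr(ba)$ is a perfect pairing of $a\in\T(X,Y)$ with $b\in\T(Y,\Sigma\tau X)$, and $\tr(ba)=\tr(\Sigma\tau(a)\,b)$. For indecomposable $X$, the connecting map $X\to\Sigma\tau X$ of the AR triangle has non-zero trace and generates the socle of $\T(X,-)$.
\item[(S3)] The functor $\tau$ is induced by an exact functor $T$ of $\modfp\Lambda$, namely tensoring with a twist of the second bimodule syzygy of $\Lambda$. Any finite sequence of composable maps in $\T$ can be represented by inclusions of modules, after adding projective summands.
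\end{enumerate}

The next lemma is the triangulated form of a classical property of irreducible maps due to Auslander and Reiten.

\begin{lemma}\label{waist}
Let $X\xrightarrow{u}Y\xrightarrow{v}Z\to\Sigma X$ be a triangle with $v$ irreducible. For every $z:X\to L$, either $z$ factors through $u$ or $u$ factors through $z$.
\end{lemma}
\begin{proof}
Form the homotopy pushout $L\to E\to Z\to\Sigma L$ along $z$, so that $v$ factors as $Y\to E\to Z$. If $Y\to E$ is a split monomorphism, then $u$ factors through $z$. If $E\to Z$ is a split epimorphism, then $z$ vanishes on $\Sigma^{-1}Z\to X$ and so factors through $u$.
\end{proof}

Until \S\ref{applications} we assume the following condition, which passes to $\Lambda^{\mathrm{op}}$.
\begin{itemize}
\item[$(\ast)$] Every stable AR component is a tube, $\Z A_\infty$, $\Z A_\infty^\infty$ or $\Z D_\infty$.
\end{itemize}
The $\tau$-orbits of a component then form a graph $A_\infty$, $A_\infty^\infty$ or $D_\infty$. An indecomposable object is a \emph{leaf} if the middle term of its AR triangle is indecomposable, and a \emph{fork} if the middle term has three summands. A \emph{row} is a sequence $M_{-1},M_0,M_1,\dots$ of indecomposable objects such that, for $n\geq0$, the AR triangle starting at $M_n$ has middle term $M_{n+1}\oplus\tau^{-1}M_{n-1}$. The orbits of a row are pairwise distinct and run off to infinity in the orbit graph.

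\subsection{Functors}\label{functors}
The finitely presented covariant functors on $\modfp\Lambda$ form an abelian category. It contains the simple functors and is closed under finitely generated subfunctors. Each of its objects $G$ is a quotient of some $\Hom_\Lambda(X,-)$ and a subfunctor of some $D\Hom_\Lambda(-,Y)$. The \emph{dual} of $G$ is the functor $DG(D-)$ for $\Lambda^{\mathrm{op}}$. Functors that vanish on projectives are regarded as functors on $\T$.

We write $\gen x$ for the subfunctor generated by $x\in G(V)$. If $V$ is indecomposable and $x\neq 0$, then $\rad\gen x$ is the unique maximal subfunctor of $\gen x$. It is generated by the image of $x$ under the source map of $V$.

Since $\Hom$ spaces are finite dimensional, $\I(X,L)=\rad_\Lambda^n(X,L)$ for large $n$, depending on $X$ and $L$. Hence $\I G=\bigcap_n\rad^nG$. Taking $L=Y$ we also see that
\begin{equation}\label{finlength}
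G\text{ has finite length}\iff\I G=0.
\end{equation}

\section{Hammocks of maps of rank $\omega$}

\subsection{Gap functors}\label{gaps}

\begin{definition}
A \emph{gap functor} is a finitely presented functor $G$ of infinite length that vanishes on projectives and satisfies $\I^2G=0$.
\end{definition}

The dual of a gap functor is a gap functor, and so is every finitely presented subquotient of infinite length. By \eqref{finlength}, every element of $\I G$ generates a subfunctor of finite length.

\begin{lemma}\label{existgap}
If $\I\neq\I^2$, then there is a gap functor.
\end{lemma}
\begin{proof}
Choose $X,Y$ and a linear form on $\Hom_\Lambda(X,Y)$ that vanishes on $\I^2(X,Y)$ but not on $\I(X,Y)$. Let $G$ be the image of the corresponding map $\Hom_\Lambda(X,-)\to D\Hom_\Lambda(-,Y)$. Then $\I^2G=0$ and $\I G\neq0$, so $G$ has infinite length.

If $0\neq x\in G(P)$ with $P$ indecomposable projective, consider the filtration $0\subseteq\rad\gen x\subset\gen x\subseteq G$. By induction on $\dim G(\Lambda)$, the functor $G$ has a finite filtration whose factors are finitely presented, and are simple or vanish on projectives. One of the factors has infinite length.
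\end{proof}

\subsection{Reduction to a uniserial functor}\label{uniserial}

\begin{lemma}\label{toprow}
Every gap functor has a subquotient which is a gap functor of the form $\gen{x_0}$, where $x_0$ is an element at the term $M_0$ of a row and is killed by an irreducible map $q_0:M_0\to\tau^{-1}M_{-1}$.
\end{lemma}
\begin{proof}
Let $G$ be the gap functor. Call an element $x$ at an indecomposable object $X$ \emph{large} if $\gen x$ has infinite length. Large elements exist, and none lies in $\I G$. Some component of the source map of $X$ sends a large element to a large element.

Suppose first that a row lies in a component $\Z\Delta$, and that $x_0\in G(M_0)$ has large images $x_n\in G(M_n)$ under some irreducible maps along the row. There is no path from $\tau^{-1}M_{-1}$ to $M_n$ in $\Z\Delta$, so every map between them lies in $\I$. Hence no $x_n$ lies in $\gen{q_0x_0}$, and $\gen{x_0}/\gen{q_0x_0}$ is the required subquotient.

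Now let $x\in G(X)$ be large. If $X$ lies in $\Z A_\infty^\infty$, choose irreducible maps between the successors of $X$ so that the meshes commute. The positions at which $x$ has a large image form an infinite down-closed subset of $\mathbb N^2$. Such a subset contains one of the two axes, and the previous paragraph applies.

In the other components, write the source map of $X$ as $(\iota,q)$, where $\iota$ points outward, away from the leaves. For a leaf of a component of type $A_\infty$ we have $q=0$. We set aside the leaves of $\Z D_\infty$ for the moment. If $\gen x/\gen{qx}$ has infinite length, then the class of $\iota x$ generates the required subquotient, by the mesh relation at $X$. Otherwise a component of $qx$ is large, and it sits closer to a leaf.

So we may assume that $X$ is a leaf of $\Z D_\infty$. Choose irreducible maps satisfying the mesh relations. These relations rewrite each path from $X$, up to sign, as zero or as a path with $a$ outward steps followed by at most $a$ inward steps. Since $x$ has large images along arbitrarily long paths, all its images along the outward path are large. A tail of this path is a row, and the second paragraph applies again.
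\end{proof}

Let $G=\gen{x_0}$ be as in the lemma. Choose irreducible maps $\iota_n:M_n\to M_{n+1}$ and put $x_{n+1}:=\iota_nx_n$. Inductively, the AR triangle that starts with $(\iota_n,q_n)$ provides an irreducible map $q_{n+1}:M_{n+1}\to\tau^{-1}M_n$ which kills $x_{n+1}$. Therefore $\rad^nG=\gen{x_n}$. A finitely generated subfunctor of $G$ is either some $\gen{x_n}$, or lies in $\I G$ and has finite length. In particular, every finitely presented subquotient of infinite length has the same form as $G$, for a tail of the row. Applying Lemma \ref{toprow} once more, to the dual of $G$, we obtain the following.

\begin{proposition}\label{normalform}
If $\I\neq\I^2$, then there is a gap functor $G$ such that both $G$ and its dual have the form described in Lemma \ref{toprow}. Its non-zero finitely generated subfunctors form a chain
\[
\gen{x_0}\supset\gen{x_1}\supset\gen{x_2}\supset\cdots\quad\cdots\supset\gen{y_2}\supset\gen{y_1}\supset\gen{y_0},
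\]
with $x_a\in G(M_a)$ and $y_b\in G(Y_b)$, where the $M_a$ form a row and the $DY_b$ form a row for $\Lambda^{\mathrm{op}}$.
\end{proposition}

Fix such a $G$. We call $M_0,M_1,\dots,Y_1,Y_0$, in this order, the \emph{members} of $G$. We write $V^-$ for the predecessor of a member $V\neq M_0$, so that $M_a^-=M_{a-1}$ and $Y_b^-=Y_{b+1}$. If $W$ is indecomposable and $0\neq z\in G(W)$, then $\gen z$ occurs in the chain, so $W$ is isomorphic to a member.

\subsection{Framed maps and their translates}\label{translation}
Complete $q_0$ to a triangle $B\xrightarrow{d_0}M_0\xrightarrow{q_0}\tau^{-1}M_{-1}\to\Sigma B$, and put $d_{n+1}:=\iota_nd_n$. As meshes are homotopy cartesian, $d_n:B\to M_n$ is a fibre of $q_n$ for every $n$. Let $H:=\T(B,-)$ and $H_0:=\gen{d_0}$. Then $\rad^nH_0=\gen{d_n}$. Since $H_0$ is the cokernel of $\T(q_0,-)$, there is an epimorphism $H_0\to G$ sending $d_n$ to $x_n$. Let $\psi$ be its kernel.

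Choose maps $Y_{b+1}\to Y_b$ sending $y_{b+1}$ to $y_b$. The lifts of the $y_b$ to $H_0$ form an inverse system of non-empty finite dimensional affine spaces. So there is a compatible family of lifts $e_b:B\to Y_b$.

\begin{lemma}\label{cone}
We have $\psi\subseteq\gen{e_b}$ for large $b$. Let $v:B\to V$ be $d_a$ with $a\geq1$, or $e_b$ with $b$ large, and let $v^-:B\to V^-$ be the preceding map. Form a triangle
\[
\Sigma^{-1}C\xrightarrow{w}B\xrightarrow{v}V\to C .
\]
Then $\tau C\cong V^-$, and under such an isomorphism $\tr(v^-w)\neq0$.
\end{lemma}
\begin{proof}
A finitely generated subfunctor of $H_0$ either equals some $\gen{d_n}$ or lies in all of them. In the second case its image in $G$ has finite length. The functor $\psi$ is of the second kind.

Suppose that $z\in\psi(L)$ lies in no $\gen{e_b}$. Choose a linear form on $H_0(L)$ that kills all $\gen{e_b}(L)$ but not $z$. The kernel of the corresponding map $H_0\to D\T(-,L)$ is finitely generated and contains all the $e_b$. So it is some $\gen{d_n}$, and then it contains $z$, which is absurd. As $\psi$ is finitely generated, the first claim follows.

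It follows that $\gen v$ is the full preimage of a subfunctor of $G$. By Lemma \ref{waist}, every subfunctor of $H$ is comparable with $H_0$. Hence the socle of $H/\gen v$ is the simple functor $\gen{v^-}/\gen v$.

On the other hand, $w$ embeds $H/\gen v$ in $\T(\Sigma^{-1}C,-)$. The map $V\to C$ is radical, because $V$ is indecomposable and $v\neq0$. So for each indecomposable summand $C_i$ of $C$, the map $\Sigma^{-1}C\to\Sigma^{-1}C_i\to\tau C_i$ given by the AR triangle vanishes on $\Sigma^{-1}V$, and thus factors through $w$. Therefore the image of $H/\gen v$ contains the whole socle of $\T(\Sigma^{-1}C,-)$. Now use (S2).
\end{proof}

\begin{lemma}\label{distinct}
There are only finitely many pairs $(a,b)$ with $M_a\cong Y_b$.
\end{lemma}
\begin{proof}
In a component $\Z\Delta$ there are no oriented cycles, so if $M_a\cong Y_b$ and $M_{a'}\cong Y_{b'}$ with $a<a'$, then $b'<b$. It remains to show that the $M_a$ and the $Y_b$ cannot all lie in one tube $\U$. Suppose they do.

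Going backwards through the meshes from $q_0$ down to the mouth shows that $B$ lies on the mouth of $\U$, and that $H/H_0$ has finite length with composition factors in $\U$. So $H/\gen{e_b}$ vanishes on the indecomposables outside $\U$, for large $b$. Let $L\notin\U\cup\Sigma\U$ be indecomposable, let $p$ be the rank of $\U$, and put $h(X):=\sum_{i=0}^{p-1}\dim\T(X,\tau^iL)$. The triangle $B\to Y_b\to\tau^{-1}Y_{b+1}$ of Lemma \ref{cone} gives
\[
h(Y_b)=h(B)+h(\tau^{-1}Y_{b+1}).
\]
On $\U$ the function $h$ is $\tau$-invariant and additive on AR triangles, so it is $h(B)$ times the quasi-length. Since $Y_{b+1}$ has larger quasi-length than $Y_b$, we get $h(B)=0$. Thus $\T(\U,L)=0$.

Together with (S2), this shows that there are no non-zero stable maps, in either direction, between $\bigcup_i\Sigma^i\U$ and the other indecomposables. Every non-projective indecomposable has a non-zero stable map to a simple module, and $\Lambda$ is connected. Hence $\bigcup_i\Sigma^i\U$ contains all simple modules, and then all non-projective indecomposables. Moreover, for each $i$ one of $\Sigma^i\U$ and $\Sigma^{i+1}\U$ contains a simple module. So the stable AR quiver consists of finitely many tubes. A tube contains only finitely many modules of each dimension, by the Harada--Sai lemma applied to its rays. This contradicts the second Brauer--Thrall theorem \cite{Bau,Bon}.
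\end{proof}

Replace $G$ by $\gen{x_a}/\gen{y_b}$ for large $a$ and $b$, and renumber. We may then assume the following, both for $G$ and for its dual.
\begin{itemize}
\item The members are pairwise non-isomorphic, so $G$ is one dimensional on each member.
\item We have $\psi\subseteq\rad\gen{e_0}$, and Lemma \ref{cone} holds for all members $V\neq M_0$.
\end{itemize}
Consequently, an element of $H_0(V)$ with non-zero image in $G(V)$ agrees with the chosen generator $d_a$ or $e_b$ up to an automorphism of the member $V$.

\begin{definition}
A map $g:V\to V'$ between members is \emph{framed} if $G(g)\neq0$. A \emph{flag} is a chain of submodules $V_1\subset\dots\subset V_r$ whose terms are stably isomorphic to members and whose inclusions are framed.
\end{definition}

A framed map $V\to V'$ exists if and only if $V$ equals or precedes $V'$. Composites of framed maps are framed, and framed endomorphisms are invertible. A framed map $M_n\to M_{n+1}$ is irreducible, because $x_{n+1}\notin\rad^2\gen{x_n}$. By (S3), every sequence of framed maps comes from a flag. We denote the terms of a flag by the names of the members. After adding a projective summand to all terms, which does not change the subquotients, we can extend a flag by a submodule $B\subset V_1$ representing the chosen generator.

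\begin{lemma}\label{framed}
Let $g:V\to V'$ be framed.
\begin{enumerate}
\item If $g$ factors as $V\to E\to V'$, then $E$ has a direct summand $W$ which is a member between $V$ and $V'$, with both components $V\to W\to V'$ framed. If $W=V$, then $V\to E$ is a split monomorphism. If $W=V'$, then $E\to V'$ is a split epimorphism.
\item If $|V|\leq|W|$ for all members $W$ between $V$ and $V'$, then the cone $Z$ of $g$ satisfies $|Z|=|V'|-|V|$.
\item Only finitely many members have dimension below a given bound.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose an indecomposable summand $W$ of $E$ through which $G(g)$ has a non-zero component. For (2), represent $g$ by a map between indecomposable modules and apply (1) to its image. This shows that the map is injective, and its cokernel has no projective summand. Part (3) is the Harada--Sai lemma.
\end{proof}

The next result says that $\tau$ moves both ends of a framed map one step backwards.

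\begin{proposition}\label{translate}
Let $V_1\subset\dots\subset V_r$ be a flag with $V_1\neq M_0$, extended by $B\subset V_1$. Then
\[
T(V_1/B)\subset\dots\subset T(V_r/B)
\]
is a flag with members $V_1^-,\dots,V_r^-$. Its subquotients, and the maps between them, are the $\tau$-translates of those of the given flag.

Dually, if $Z$ is the cone of a framed map $M_a\to Y_b$ with $b\geq1$, then $\tau^{-1}Z$ is the cone of a framed map $M_{a+1}\to Y_{b-1}$.
\end{proposition}
\begin{proof}
By Lemma \ref{cone}, $T(V_i/B)$ is stably isomorphic to $V_i^-$. Let $V\subset V'$ be two terms of the flag, let $v,v'$ be the inclusions of $B$, and let $g:C\to C'$ be the induced map from $V/B$ to $V'/B$. The connecting maps satisfy $w'\circ\Sigma^{-1}g=w$. Put $z:=\tau(g)v^-\in H_0(\tau C')$. By (S2) and Lemma \ref{cone},
\[
\tr(zw')=\tr(v^-w)\neq0 .
\]
Since $v'w'=0$, the element $z$ does not lie in $\gen{v'}$, which contains $\psi$. So $z$ has non-zero image in $G$, and $\tau(g)$ is framed. The statement on subquotients holds because $T$ is exact. The last statement is the first one for the dual of $G$.
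\end{proof}

\section{Computation of the stable rank}

We keep the functor $G$ of \S\ref{translation} and aim for a contradiction.

\subsection{Corners}\label{corners}

\begin{definition}
A pair $(n,j)$ of positive integers is a \emph{corner} if $|M_n|\leq|Y_j|$ and every member strictly between $M_n$ and $Y_j$ has dimension greater than $|Y_j|$.
\end{definition}

There are corners with $n$ and $j$ arbitrarily large. Indeed, given a large $d$, let $j$ be the last index with $|Y_j|\leq d$, and let $n$ be the last index with $|M_n|\leq|Y_j|$. These exist and tend to infinity with $d$, by Lemma \ref{framed}(3).

\begin{lemma}\label{minimal}
Let $(n,j)$ be a corner, and let $M_n\to Y_j\to Z\xrightarrow{\eta}\Sigma M_n$ be a triangle whose first map is framed. Then $Z$ is indecomposable and $|Z|=|Y_j|-|M_n|$. If $u:X\to Z$ satisfies $|X|\leq|Z|$ and $\eta u\neq0$, then $u$ is an isomorphism.
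\end{lemma}
\begin{proof}
The formula for $|Z|$ is Lemma \ref{framed}(2). Form a triangle $M_n\to E\to X\xrightarrow{\eta u}\Sigma M_n$. The framed map factors through $E$, and $|E|\leq|Y_j|$ by (S1). The summand $W$ given by Lemma \ref{framed}(1) is not $M_n$, since $\eta u\neq0$. It is too small to lie strictly between $M_n$ and $Y_j$. So $E\to Y_j$ is a split epimorphism, hence an isomorphism, and therefore $u$ is an isomorphism. Since $\eta\neq0$, it is non-zero on some indecomposable summand of $Z$. By what we have just proved, this summand is all of $Z$.
\end{proof}

\begin{proposition}\label{mesh}
Let $(n,j)$ be a corner and let $M_n\subset M_{n+1}\subset Y_j\subset Y_{j-1}$ be a flag. Put
\[
Z:=Y_j/M_n,\quad C:=Y_j/M_{n+1},\quad C':=Y_{j-1}/M_n,\quad U:=Y_{j-1}/M_{n+1}.
\]
Then the natural triangle $Z\to C\oplus C'\to U\xrightarrow{\beta}\Sigma Z$ is an AR triangle. The objects $C$ and $C'$ are non-zero, and $C'$ is not a leaf.
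\end{proposition}
\begin{proof}
Extend the flag by $B$, and let $\theta:U\to\Sigma(M_{n+1}/B)$ be the connecting map of $M_{n+1}/B\subset Y_{j-1}/B$. Our triangle is the pushout of this extension along $M_{n+1}/B\to Z$, so $\beta$ factors through $\theta$. By Proposition \ref{translate}, $\tau U$ is the cone of a framed map $M_n\to Y_j$, with connecting map $\tau\theta$. By Lemma \ref{minimal}, both $Z$ and $\tau U$ are indecomposable, and $|Z|=|\tau U|$.

Every subquotient of the flag is the cone of a map between non-isomorphic objects, so it is non-zero. Suppose that $\beta=0$. Then one of $Z\to C$ and $Z\to C'$ is a split monomorphism, and so is its pushout $C'\to U$ or $C\to U$. This pushout has a non-zero source and a non-zero cone, which is impossible as $U$ is indecomposable. Thus $\beta\neq0$.

Consequently the connecting map of the AR triangle starting at $Z$ has the form $\beta u$, for some $u:\tau^{-1}Z\to U$. Then $\theta u\neq0$, so $\tau\theta\circ\tau u\neq0$. By Lemma \ref{minimal}, $\tau u$ is an isomorphism. Hence our triangle is an AR triangle.

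Suppose that $C'$ is a leaf. Then $Z\to C'$ is a sink map, so its fibre $K'\to Z$ is irreducible. But this fibre is the composite $K'\to Y_j\to Z$, where $K'\to Y_j$ is the fibre of $Y_j\to Y_{j-1}$. As $Y_j$ is indecomposable, one of these two maps is invertible. Then one of the framed maps $Y_j\to Y_{j-1}$ and $M_n\to Y_j$ is zero, which is absurd.
\end{proof}

\subsection{Propagation}\label{propagation}
To a flag $M_n\subset M_{n+1}\subset Y_b$ we attach the triangle
\begin{equation}\label{flagtriangle}
K\xrightarrow{e}V\xrightarrow{u}C\xrightarrow{\gamma}\Sigma K,
\end{equation}
where $K:=M_{n+1}/M_n$, $V:=Y_b/M_n$ and $C:=Y_b/M_{n+1}$. The following lemma lets us raise $b$ while keeping control of this triangle.

\begin{lemma}\label{step}
Suppose that all members after $M_{n+1}$, up to and including $Y_{b+1}$, have dimension greater than $|M_{n+1}|$. Let $e':K\to\tau C$ satisfy $\tr(\Sigma e'\circ\gamma)\neq0$. Then there is a flag $M_n\subset M_{n+1}\subset Y_{b+1}$ whose triangle \eqref{flagtriangle} begins with $e'$.
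\end{lemma}
\begin{proof}
Extend the given flag by $B$. Let $\iota:M_n\to M_{n+1}$ be its first map, with connecting map $\partial:K\to\Sigma M_n$. Let $\pi:M_{n+1}/B\to K$ be the projection, and let $\theta:C\to\Sigma(M_{n+1}/B)$ be the connecting map of $M_{n+1}/B\subset Y_b/B$. Then $\gamma=\Sigma\pi\circ\theta$. Also $\partial\pi$ is the connecting map of the triangle
\[
M_n\to M_{n+1}\oplus M_n/B\to M_{n+1}/B\to\Sigma M_n .
\]
This is an AR triangle, because its first map is $(\iota,q_n)$.

By Proposition \ref{translate} there is a triangle $M_n\xrightarrow{f}Y_{b+1}\to\tau C\xrightarrow{\tau\theta}\Sigma M_n$ with $f$ framed. Put $w:=\tau\theta\circ e':K\to\Sigma M_n$. By (S2),
\[
\tr(\Sigma(w\pi))=\tr(\Sigma(e'\pi)\circ\theta)=\tr(\Sigma e'\circ\gamma)\neq0,
\]
so $w\pi\neq0$. Since $\iota$ is irreducible, Lemma \ref{waist} gives an endomorphism $c$ of $\Sigma M_n$ with $\partial=cw$ or $w=c\partial$. In the second case $c\partial\pi\neq0$, so $c$ is invertible. Thus in both cases $\partial$ factors through $w$.

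Form a triangle $M_n\to M'\to K\xrightarrow{w}\Sigma M_n$. We claim that $|M'|\leq|M_{n+1}|$. Represent $\iota$ by an irreducible map of indecomposable modules, which is injective or surjective. If it is injective, then $|M_{n+1}|=|M_n|+|K|$ and the claim follows from (S1). If it is surjective with kernel $A$, then $\Sigma^{-1}\partial$ is the inclusion $A\to M_n$, and it factors stably through $\Sigma^{-1}w:A\to M_n$. A non-zero map from a simple module to $M_n$ is stably non-zero. Hence $\Sigma^{-1}w$ kills no simple submodule of $A$, so it is injective, and $|M'|=|M_n|-\dim A=|M_{n+1}|$. This proves the claim.

Now represent $f$ by an inclusion $M_n\subset Y_{b+1}$, and $e'$ by an inclusion of $K$ in the quotient. The preimage of $K$ represents $M'$. By Lemma \ref{framed}(1), $M'$ has a summand which is a member between $M_n$ and $Y_{b+1}$. It is not $M_n$, since $w\neq0$. By the claim and the hypothesis, $M'$ is stably isomorphic to $M_{n+1}$, and $M_n\subset M'\subset Y_{b+1}$ is the required flag.
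\end{proof}

Call a map $u:V\to C$ \emph{admissible} if its components between indecomposable summands are irreducible and one of the following holds:
\begin{itemize}
\item $V$ and $C$ are indecomposable and $V$ is not a leaf;
\item one of $V$ and $C$ is a fork, and the other is the sum of two leaves, one from each leaf orbit.
\end{itemize}
By $(\ast)$, the map $Z\to C$ of Proposition \ref{mesh} is admissible. Indeed, the only other possibility is that $Z$ is a fork and $C'$ is a single leaf, and this was excluded.

\begin{proposition}\label{column}
Let $n\geq1$ be such that $|M_a|>|M_{n+1}|$ for all $a>n+1$. Then for all large $b$ there is an indecomposable cone $V_b$ of a framed map $M_n\to Y_b$, such that the $V_b$ lie in pairwise distinct $\tau$-orbits and there are AR triangles
\begin{equation}\label{grid}
V_{b+1}\to V_b\oplus\tau^{-1}V_{b+2}\to\tau^{-1}V_{b+1}\to\Sigma V_{b+1}.
\end{equation}
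\end{proposition}
\begin{proof}
Choose a corner $(n',j)$ with $n'\geq n$, and with $j$ so large that $|Y_b|>|M_{n+1}|$ for all $b\geq j$. Apply Proposition \ref{translate} $n'-n$ times to the flag $M_{n'}\subset M_{n'+1}\subset Y_j$ of Proposition \ref{mesh}. For $b=j+n'-n$ we obtain a flag $M_n\subset M_{n+1}\subset Y_b$ whose map $u:V\to C$ in \eqref{flagtriangle} is admissible.

Suppose that we have such a flag for some $b\geq j$. Then $u$ is part of a direct sum of AR triangles
\[
\tau C\to V\oplus W\to C\xrightarrow{\delta}\Sigma\tau C .
\]
When $C$ is a sum of two leaves, the middle term consists of two copies of the fork $V$, embedded diagonally, so that $W\cong V$. We have $\tr(\delta)\neq0$, after rescaling one summand of $\tau C$ if there are two.

The square formed by this triangle is homotopy cartesian. So the component $u':\tau C\to W$ has a fibre $e':K\to\tau C$ with $\delta=\Sigma e'\circ\gamma$. By Lemma \ref{step} there is a flag $M_n\subset M_{n+1}\subset Y_{b+1}$ whose map $u$ is $u'$. In particular $W$ is the cone of a map $M_{n+1}\to Y_{b+1}$, so $W\neq0$. Hence $C$ is not a single leaf, and inspection of the three orbit graphs shows that $u'$ is admissible.

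By induction we obtain admissible maps $V_b\to C_b$ for all large $b$, with $V_{b+1}=\tau C_b$, and sums of AR triangles $V_{b+1}\to V_b\oplus C_{b+1}\to C_b$. The corresponding walk in the orbit graph never turns back, except possibly once, at the pair of leaves of $D_\infty$. So it eventually runs off to infinity through vertices with two neighbours. From that point on, the $V_b$ are as stated.
\end{proof}

\subsection{The main theorem}\label{proofmain}

\begin{theorem}\label{main}
Let $\Lambda$ be a connected representation-infinite self-injective $k$-algebra satisfying $(\ast)$. Then $\rad_\Lambda^\omega$ is idempotent. Hence every morphism in $\modfp\Lambda$ has finite rank or lies in the stable radical, and $\st(\Lambda)=\omega$.
\end{theorem}
\begin{proof}
Suppose that $\I\neq\I^2$, and let $G$ be the functor of \S\ref{translation}. Call $M_a$ \emph{low} if $|M_{a'}|>|M_a|$ for all $a'>a$. By Lemma \ref{framed}(3) there are low members of arbitrarily large dimension. Choose $n\geq1$ with $M_{n+1}$ low, and let $V_b$ be as in Proposition \ref{column}.

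Only finitely many $\tau$-orbits contain a module $P/\soc P$. So by (S1) there is $b_0$ such that $|\cdot|$ is additive on all $\tau$-translates of the triangles \eqref{grid} with $b\geq b_0$. For $a\geq n$ and $b\geq b_0$ put
\[
s(a,b):=|\tau^{n-a}V_{a+b-n}| .
\]
The additivity says that $s(a,b+1)+s(a+1,b)=s(a,b)+s(a+1,b+1)$. Summing over a rectangle, we get
\begin{equation}\label{rectangle}
s(a_2,b_1)=s(a_1,b_1)+s(a_2,b_2)-s(a_1,b_2)
\end{equation}
whenever $n\leq a_1\leq a_2$ and $b_0\leq b_1\leq b_2$. By the second part of Proposition \ref{translate}, $\tau^{n-a}V_{a+b-n}$ is the cone of a framed map $M_a\to Y_b$.

Put $a_1:=n+1$. Choose $b_1\geq b_0$ with $|Y_b|>|M_{a_1}|$ for all $b\geq b_1$. Next choose a low $M_{a_2}$ with $a_2>a_1$ and $|M_{a_2}|>|Y_{b_1}|$. Finally choose $b_2>b_1$ with $|Y_b|>|M_{a_2}|$ for all $b\geq b_2$. By Lemma \ref{framed}(2), each term on the right of \eqref{rectangle} is given by $s(a,b)=|Y_b|-|M_a|$. Therefore
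\[
s(a_2,b_1)=|Y_{b_1}|-|M_{a_2}|<0,
\]
which is impossible for the dimension of a module.
\end{proof}

\subsection{Applications}\label{applications}
We no longer assume $(\ast)$. A module has \emph{finite complexity} if the dimensions of its syzygies grow at most polynomially. A stable component is \emph{Euclidean} if it is $\Z\Delta$ for an extended Dynkin quiver $\Delta$ without oriented cycles, type $\tilde A_n$ included.

\begin{corollary}\label{complexity}
Let $\Lambda$ be a connected representation-infinite self-injective algebra whose modules have finite complexity, for instance a representation-infinite block of a finite group scheme. If the stable AR quiver has no Euclidean component, then $\st(\Lambda)=\omega$.
\end{corollary}
\begin{proof}
An infinite stable component containing a $\tau$-periodic module is a tube \cite{HPR}, and there are no finite components. By the main theorem of Kerner and Zacharia \cite{KZ}, a non-periodic stable component containing a module of finite complexity is $\Z\Delta$ with $\Delta$ extended Dynkin, $A_\infty$, $A_\infty^\infty$ or $D_\infty$. So $(\ast)$ holds. Modules over finite group schemes have finite complexity by \cite{FS}.
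\end{proof}

\begin{corollary}\label{blocks}
Let $\Lambda$ be a block of the group algebra over $k$ of a finite group, with defect group $Q$.
\begin{enumerate}
\item If $Q$ is cyclic, then $\st(\Lambda)<\omega$.
\item If $Q$ is a Klein four group, then $\omega<\st(\Lambda)<\omega^2$ and the stable radical is zero.
\item In all other cases $\st(\Lambda)=\omega$ and the stable radical is $\rad_\Lambda^\omega$.
\end{enumerate}
\end{corollary}
\begin{proof}
The block is representation-finite exactly when $Q$ is cyclic, which gives (1). In case (2) the block is Morita equivalent to a domestic special biserial algebra \cite{E1}. By \cite{Sch} its stable radical is zero and its stable rank is below $\omega^2$, while $\rad_\Lambda^\omega\neq0$. In case (3), every stable component is a tube, $\Z A_\infty$, $\Z A_\infty^\infty$ or $\Z D_\infty$, by \cite{W,Bes,ES}. So Theorem \ref{main} applies.
\end{proof}

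In characteristic $2$, for example, the tame group algebra of the quaternion group of order $8$ and the wild group algebra of $(\Z/2)^3$ both have stable rank $\omega$.

\begin{examples}
Theorem \ref{main} also gives $\st(\Lambda)=\omega$ for the following connected algebras.
\begin{enumerate}
\item Non-domestic self-injective special biserial algebras, whose stable components are tubes and $\Z A_\infty^\infty$ \cite{ES}. This sharpens the bound of \cite{SSK} for these algebras.
\item The wild quantum complete intersections treated in \cite{BE}, whose stable components have tree class $A_\infty$.
\item Representation-infinite self-injective algebras whose non-projective indecomposables are all $\tau$-periodic, such as the representation-infinite preprojective algebras of Dynkin type.
\end{enumerate}
\end{examples}

The theorem also shows that the Krull--Gabriel filtration (see \cite{Kr}) stops after its first term.

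\begin{corollary}
For $\Lambda$ as in Theorem \ref{main}, the category of finitely presented functors modulo those of finite length has no simple object. So every finitely presented functor either has finite length or has no Krull--Gabriel dimension.
\end{corollary}
\begin{proof}
Suppose that $G$ has infinite length and that each finitely generated subfunctor has finite length or finite colength. Let $z\in\I G$. If $\gen z$ had finite colength, then $\rad^nG\subseteq\gen z\subseteq\rad^{n+1}G$ for some $n$, and $G$ would have finite length. So $\gen z$ has finite length for all such $z$, whence $\I^2G=0$. By Theorem \ref{main} we get $\I G=0$, contrary to \eqref{finlength}.
\end{proof}

\subsection{Future directions}\label{future}
Condition $(\ast)$ was used to reduce a gap functor to a uniserial one and to follow the walk in Proposition \ref{column}. Our argument does not treat algebras that have a component $\Z\Delta$ with $\Delta$ Euclidean or wild, and it uses cones in an essential way, so it does not reach algebras that are not self-injective. For self-injective algebras we expect that Euclidean components are the only source of maps of rank $\omega$.

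\begin{conj}
The infinite radical of a connected representation-infinite self-injective algebra is nilpotent if its stable AR quiver has a Euclidean component, and idempotent otherwise.
\end{conj}

\end{document}
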